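# Monotone Synthetic Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A synthetic control predicts the untreated outcome of one treated unit from the outcomes of donor units. When all units are observed with noise, the correct weights need not be identified. Existing inference then relies on stationary data, many donors, a second type of proxy, a user-specified bias bound, or knowledge of which units carry the noise. We construct prediction intervals that need none of these. Their coverage holds in finite samples, conditionally on an arbitrary path of latent factors, in a nonparametric model with any number of factors and donors. The main assumption is a nonlinear counterpart of nonnegative weights; the errors are independent over time and have unknown distributions. We also determine exactly what the pre-treatment data reveal in this model. An explicit functional of their distribution gives the sharp bound on counterfactual tail probabilities, and our one-sided limits attain the best possible threshold for that functional. For Gaussian data satisfying the Klepper–Leamer sign condition, the limits follow the envelope of the least squares synthetic control and the single proxy synthetic controls. In smooth factor models with overlap and a fixed donor pool, their length is rate-optimal up to a logarithm.

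## 1 Introduction

The synthetic control method compares a treated unit with a weighted average of untreated donors, chosen to track it before the intervention (Abadie and Gardeazabal, 2003; Abadie et al., 2010). Its usual justification is a factor model in which the treated unit's loadings are a nonnegative combination of the donors' loadings. The method matters most when the factors behave differently after treatment, since otherwise a before–after comparison would suffice. That is also when noise does the most harm. Noisy donors bias the fitted weights, and a change in the factors turns this into a biased forecast, however long the pre-treatment period (Ferman and Pinto, 2021).

The literature has responded by adding structure. Xu (2017) and Ferman (2021) let the donor pool grow. Shi et al. (2021) identify the weights from a second group of proxies. Park and Tchetgen Tchetgen (2025) remove that group by assuming that a function of the donors is unbiased given the untreated outcome itself. The conformal method of Chernozhukov et al. (2021) requires either a consistent counterfactual model or stationary data. Cattaneo et al. (2021) bound the uncertainty around pseudo-true weights and model the post-treatment error. More recently, Koo and Guo (2025) allow the weights to shift within a chosen tolerance, and Spruk (2026) obtains finite-sample coverage under Gaussian errors and a bound on the drift of the bias. This leaves a basic question open. In the factor model itself, with few noisy donors and no other proxies, is valid inference possible, and how precise can it be?

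In this work we answer both parts of the question. We use the order structure behind nonnegative weights and never estimate the weights. If every donor's signal was higher in some earlier period than it is now, then the treated unit's signal was at least as high. Noise can reverse this order in the observed data. We show that such reversals obey an observable inequality, whichever units carry the noise. This leads to four results.

1. **Identification.** The inequality gives the sharp bound on counterfactual tail probabilities, for every pre-treatment distribution (Theorem 3.1).
2. **Validity.** Counting reversals gives finite-sample prediction intervals for every factor path (Theorem 3.2). No linearity, stationarity, moment, rank, completeness or bridge function condition is used. One donor and one post-treatment period are allowed.
3. **Optimality.** No valid procedure improves on our asymptotic rejection threshold (Theorem 3.3).
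4. **Length.** In Gaussian models and smooth nonlinear models we bound the length of the intervals. Comparable lower bounds hold even for methods that assume Gaussian errors (Theorems 4.1 and 4.2).

To our knowledge, these are the first synthetic control intervals with finite-sample coverage conditional on the factors when the donors' noise and the factor structure are both unknown.

The closest earlier idea comes from the linear errors-in-variables model, where the true slope lies between the direct and reverse regressions (Gini, 1921; Frisch, 1934; Klepper and Leamer, 1984). Our results are a nonparametric version of those bounds for prediction. Monotonicity in a latent variable also underlies the changes-in-changes model of Athey and Imbens (2006), and Holland and Rosenbaum (1986) used it to derive observable inequalities. Our p-value resembles a conformal p-value. Unlike the bounds of Barber et al. (2023), however, its guarantee does not deteriorate as the data depart from exchangeability.

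## 2 Setup and Review of Existing Frameworks

### 2.1 Setup

There is one treated unit, $i=0$, and there are $N\ge1$ donors. They are observed in $T_0\ge 2$ pre-treatment periods and $T_1$ post-treatment periods, with $T=T_0+T_1$. Let $Y_t^{(0)}$ and $Y_t^{(1)}$ be the treated unit's potential outcomes and $W_t=(W_{1t},\dots,W_{Nt})$ the donors' outcomes.

**Assumption 2.1 (Consistency and No Interference).** The observed outcome $Y_t$ equals $Y_t^{(0)}$ for $t\le T_0$ and $Y_t^{(1)}$ for $t>T_0$. Treatment does not affect $W_t$.

We maintain this assumption throughout. Fix a period $s>T_0$. A prediction interval for $Y_s^{(0)}$ is equivalent to one for the effect $Y_s^{(1)}-Y_s^{(0)}$. We construct upper limits for $Y_s^{(0)}$. Lower limits follow by reversing the signs of all outcomes, and two limits at level $\alpha/2$ form an interval at level $\alpha$.

It is convenient to write
$$Z_t=(Z_{0t},\dots,Z_{Nt})=(-Y_t^{(0)},W_t),\qquad z=(-y,w).$$
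Vector inequalities are coordinatewise, and $x\gg z$ means that $x_i>z_i$ for every $i$. A *lower set* is a Borel set $D$ such that $x\in D$ and $x'\le x$ imply $x'\in D$. We write $X\preceq X'$ if $\Pr(X\le u)\ge\Pr(X'\le u)$ for all $u$. Finally, $\|\cdot\|$ is the maximum norm, $\mathbf 1$ is the vector of ones, and $\Phi$ is the standard normal distribution function.

### 2.2 Review of Existing Frameworks

The interactive fixed effects model (IFEM) with a synthetic control is
$$Y_t^{(0)}=c_0+\mu_0^\top\lambda_t+e_{0t},\qquad W_{it}=c_i+\mu_i^\top\lambda_t+e_{it},\qquad \mu_0=\sum_{i=1}^N\gamma_i\mu_i,\quad \gamma_i\ge0, \tag{1}$$
where $\lambda_t$ is a vector of latent factors. Least squares estimates the regression of $Y_t^{(0)}$ on $W_t$, which is appropriate when the donors have no noise. The single proxy approach of Park and Tchetgen Tchetgen (2025) instead seeks a bridge function $h$ with
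$$E\{h(W_t)\mid Y_t^{(0)}\}=Y_t^{(0)}. \tag{2}$$
If the errors are independent of each other and of the factors, the weights in (1) satisfy
$$\operatorname{Cov}(\gamma^\top W_t-Y_t^{(0)},Y_t^{(0)})=-\operatorname{Var}(e_{0t}).$$
They can then solve (2) only if the treated unit has no noise.

The data need not tell these cases apart. Take one donor and one factor, with Gaussian variables that are independent and identically distributed (i.i.d.) before treatment and $\operatorname{Cov}(Y_t,W_t)>0$. Every weight in the interval
$$\left[\frac{\operatorname{Cov}(Y_t,W_t)}{\operatorname{Var}(W_t)},\ \frac{\operatorname{Var}(Y_t)}{\operatorname{Cov}(Y_t,W_t)}\right]$$
is compatible with the same pre-treatment distribution. Least squares selects the left endpoint and (2) selects the right one. A wrong choice gives a forecast bias proportional to the movement of the factor. A generally valid method must therefore work without a consistent estimate of the weights.

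## 3 Monotone Synthetic Control Approach

### 3.1 Assumptions

Let $\lambda=(\lambda_1,\dots,\lambda_T)$ be the path of the latent factors. They may take values in any space and evolve in any way, and the treatment date may depend on them.

A random vector $Z$ is *associated* if $\operatorname{Cov}\{f(Z),g(Z)\}\ge0$ for all bounded nondecreasing $f$ and $g$. Independent coordinates are associated, and so is a concatenation of independent associated vectors (Esary et al., 1967). Gaussian vectors with nonnegative correlations are also associated (Pitt, 1982).

**Assumption 3.1 (Idiosyncratic Errors).** Given $\lambda$, the vectors $Z_1,\dots,Z_T$ are independent and each is associated.

This holds when errors are independent across units and periods. It also allows positive dependence among the donors' errors.

**Assumption 3.2 (Monotone Synthetic Control).** Given $\lambda$, for every $t\le T_0$ there is an $i\in\{0,\dots,N\}$ such that $Z_{it}\preceq Z_{is}$.

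In words, in each pre-treatment period either some donor was stochastically no higher than in period $s$, or the treated unit was stochastically no lower. The index $i$ is unknown and may change with $t$.

A prediction set $\mathcal C(w)$, computed from the pre-treatment data, is called *valid* if
$$\Pr\{Y_s^{(0)}\in\mathcal C(W_s)\mid\lambda\}\ge1-\alpha$$
in every model satisfying Assumptions 3.1 and 3.2. Here $\alpha\in(0,1)$.

### 3.2 Generative Models

Each model below satisfies both assumptions, and continues to do so when the signs of all outcomes are reversed.

**Example 3.1 (Linear Factor Model).** In (1), let the error vectors be i.i.d. and independent of $\lambda$. Let the donors' errors be associated and independent of $e_{0t}$. If $\mu_i^\top\lambda_t\le\mu_i^\top\lambda_s$ for some donor, Assumption 3.2 holds with that donor. Otherwise $\gamma\ge0$ gives $\mu_0^\top\lambda_t\ge\mu_0^\top\lambda_s$, and it holds with $i=0$. The number of factors may exceed $N$.

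**Example 3.2 (Nonlinear Factor Model).** Let each donor have a scalar signal $x_{it}$, an arbitrary function of $\lambda_t$, and let
$$W_{it}=g_i(x_{it},e_{it}),\qquad Y_t^{(0)}=g_0(x_{1t},\dots,x_{Nt},e_{0t}).$$
The unknown functions $g_i$ are nondecreasing in the signals. The errors are independent across units, i.i.d. over time and independent of $\lambda$. The argument of Example 3.1 applies. This model includes Poisson counts, multiplicative errors and monotone regression on noiseless donors.

**Example 3.3 (Single Proxy Model).** Take $\lambda_t=Y_t^{(0)}$. Given this path, let the $W_t$ be drawn independently from a time-invariant associated law that depends on $Y_t^{(0)}$. Suppose that at least one donor is stochastically increasing in $Y_t^{(0)}$. Assumption 3.2 holds with $i=0$ if $Y_t^{(0)}\ge Y_s^{(0)}$, and with that donor otherwise. No solution of (2) is needed.

A valid interval therefore covers in the regression, factor and single proxy settings at once, and the analyst need not know which one applies.

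### 3.3 Identification of Counterfactual Tail Probabilities

Call period $t$ a *reversal* for $z=(-y,w)$ if $Z_t\gg z$. In such a period every donor was above $w$, yet the treated unit was below $y$. For a distribution $P$ on $\mathbb R^{N+1}$, define
$$\Lambda_P(z)=\inf\big\{P(Z\not\gg z\mid Z\in D):\ D\text{ is a lower set},\ P(D)>0\big\}. \tag{3}$$
A lower set selects periods with low donor outcomes and a high treated outcome, so it works against reversals. Thus $\Lambda_P(z)$ is small when some selection of this kind still contains almost nothing but reversals.

**Theorem 3.1.**

(a) *Suppose Assumptions 3.1 and 3.2 hold, and let $P$ be the average of the distributions of $Z_1,\dots,Z_{T_0}$. If $\Pr(Y_s^{(0)}\ge y,\ W_s\le w\mid\lambda)\ge v$ almost surely, then $v\le\Lambda_P(z)$.*

(b) *For every $P$, $z$ and $T_0$, there is a model satisfying both assumptions in which $Z_1,\dots,Z_{T_0}$ are i.i.d. with law $P$ and*
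$$\Pr(Y_s^{(0)}=y,\ W_s=w\mid\lambda,Z_1,\dots,Z_{T_0})=\Lambda_P(z).$$

All proofs are in Appendix A. By Theorem 3.1, $\Lambda_P(z)$ is exactly the largest probability with which a compatible model can produce a counterfactual as high as $y$ together with donors as low as $w$. The bound is defined for every $P$ and involves no integral equation.

### 3.4 Finite-Sample Inference of the Treatment Effect

A *score* is a nondecreasing Borel function $\rho:\mathbb R^{N+1}\to\mathbb R$. One example is the residual $\rho(Z_t)=\gamma^\top W_t-Y_t$ of any synthetic control with nonnegative weights, correct or not. Another is $\rho(x)=\max_i(x_i-\zeta_i)$, which concentrates attention near a point $\zeta$. Define
$$n(u)=\#\{t\le T_0:\rho(Z_t)\le u\},\qquad M(u)=\#\{t\le T_0:\rho(Z_t)\le u,\ Z_t\not\gg z\},$$
and
$$p_\rho(y,w)=2(N+1)\min_{u\in\mathbb R}\frac{1+M(u)}{1+n(u)}. \tag{4}$$

We can also let the data choose the score. For a nonempty set $J\subseteq\{1,\dots,T_0\}$, put
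$$\rho_J(x)=\min_{j\in J}\max_i(x_i-Z_{ij}),\qquad \ell_J=(|J|+3)\log T_0 .$$
Let $n_J(u)$ and $M_J(u)$ be the counts for this score over the pre-treatment periods outside $J$. Reading division by zero as $+\infty$, define
$$\widehat\Lambda(z)=\min\left[1,\ \min_{J,u}\frac{\{\sqrt{M_J(u)}+\sqrt{2\ell_J}\}^2}{n_J(u)}\right],\qquad \widehat p(y,w)=1-\{1-\widehat\Lambda(z)\}^{N+1}+\frac2{T_0^2}. \tag{5}$$
The last formula combines the correction of Šidák (1967) with the device of Berger and Boos (1994).

**Theorem 3.2.** *Suppose Assumptions 3.1 and 3.2 hold. For every $T_0$, $N$ and $\alpha$:*

(a) *$\Pr\{p_\rho(Y_s^{(0)},W_s)\le\alpha\mid\lambda\}\le\alpha$ for every score $\rho$, which may depend on $W_s$;*

(b) *$\Pr\{\widehat p(Y_s^{(0)},W_s)\le\alpha\mid\lambda\}\le\alpha$.*

Both p-values are nonincreasing in $y$. In particular,
$$\widehat U(w)=\sup\{y:\widehat p(y,w)>\alpha\}$$
is a valid upper limit, and $Y_s-\widehat U(W_s)$ is a lower prediction limit for the treatment effect. The score in (4) may be fitted on periods left out of the counts. Restricting the sets $J$ in (5) preserves validity, and using only singletons makes the computation polynomial in $T_0$ and $N$.

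**Remark 3.1 (Several Periods).** Suppose Assumption 3.2 holds for each $s>T_0$. The proof shows that, outside an event of probability at most $2T_1/T_0^2$, the p-values (5) at the true counterfactuals are bounded below by conditionally independent valid p-values. They can therefore be combined to test an entire trajectory of effects.

**Remark 3.2 (Trends and Averages).** In Example 3.1, divide time into disjoint blocks of $2T_1$ periods, the last ending at $T$. Replace each block by the difference between the means of its two halves. The new series again follows Example 3.1. This gives an interval for the average effect that depends on the factors only through their changes.

**Remark 3.3 (Serial Dependence).** If the data are $\beta$-mixing given $\lambda$, retain $n$ pre-treatment periods that are at least $g$ periods from each other and from $s$. Their joint law with $Z_s$ is within total variation distance $n\beta(g)$ of the product law. Theorem 3.2 then holds with $\alpha+n\beta(g)$ on the right-hand side.

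### 3.5 Optimality

Let $a_\alpha=1-(1-\alpha)^{1/(N+1)}$, which is at least $\alpha/(N+1)$.

**Theorem 3.3.**

(a) *If the pre-treatment data are i.i.d. with law $P$, every valid prediction set satisfies $\Lambda_P(z)\Pr\{y\notin\mathcal C(w)\}\le\alpha$, for all $T_0$.*

(b) *If the pre-treatment data are stationary and ergodic with marginal law $P$, and $\Lambda_P(z)<a_\alpha$, then $\Pr\{\widehat p(y,w)\le\alpha\}\to1$ as $T_0\to\infty$.*

(c) *The constant $a_\alpha$ is the best possible. Suppose a sequence of valid sets has $\Pr\{y\notin\mathcal C(w)\}\to1$ under i.i.d. sampling, for all $P$ and $z$ with $\Lambda_P(z)<c$. Then $c\le a_\alpha$.*

Stationarity is used here only to describe power. Parts (a) and (b) hold for each distribution separately. If any valid method consistently excludes a value at some level below $a_\alpha$, then (5) consistently excludes it at level $\alpha$. This remains true for a method designed with that particular $P$ in mind.

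## 4 Length of the Intervals in Two Models

### 4.1 Gaussian Pre-treatment Data

Let the pre-treatment vectors $Z_t$ be i.i.d. Gaussian, with a precision matrix $K$ whose entries are all positive. This is the sign condition of Klepper and Leamer (1984) for positive weights. When $N=1$, it says that the two units are positively correlated. For $i=0,\dots,N$, define
$$h_i(w)=E(Y_t)+\sum_{j=1}^N\frac{K_{ij}}{K_{i0}}\{w_j-E(W_{jt})\},\qquad \sigma_i=\frac{\sqrt{K_{ii}}}{K_{i0}}.$$
The residual $Y_t-h_i(W_t)$ has standard deviation $\sigma_i$ and is independent of $(Z_{jt})_{j\ne i}$. Hence $h_0$ is the least squares synthetic control, while $h_1,\dots,h_N$ all solve the single proxy equation (2). Put
$$H_\kappa(w)=\max_{0\le i\le N}\{h_i(w)+\kappa\sigma_i\}.$$

**Theorem 4.1.**

(a) *If $\kappa>[(4N+2)\log\{(N+1)/a_\alpha\}]^{1/2}$, then $\Pr\{\widehat U(w)\le H_\kappa(w)\}\to1$ for every $w$.*

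(b) *Let $U(w)$ be an upper limit that is nondecreasing in $w$. Suppose it has conditional coverage $1-\alpha$ in every model (1) with independent, possibly degenerate, Gaussian errors of constant variances. Then $\Pr\{U(w)<H_\kappa(w)\}\le\alpha/\Phi(-\kappa)$ for all $w$, $\kappa$ and $T_0$.*

The constant in (a) does not depend on $w$. Thus, at every $w$, our limit eventually follows the envelope of the direct and reverse synthetic controls, although it fits neither. By (b), assuming linearity and Gaussian errors can improve only the multiple of the residual standard deviations.

### 4.2 Smooth Nonlinear Factor Models

Now fix a factor path in $\mathbb R^r$, and let
$$Y_t^{(0)}=f_0(\lambda_t)+e_{0t},\qquad W_{it}=f_i(\lambda_t)+e_{it}.$$
Write $f=(-f_0,f_1,\dots,f_N)$ and $e_t=(-e_{0t},e_{1t},\dots,e_{Nt})$, so that $Z_t=f(\lambda_t)+e_t$.

**Condition 4.1.** The vectors $e_t$ are i.i.d. and associated, with $\Pr(|e_{it}|>x)\le2\exp\{-x^2/(2\sigma^2)\}$. For some $L\ge1$:

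(i) For all $x,x'\in\mathbb R^r$, the largest coordinate of $f(x)-f(x')$ lies between $\|x-x'\|/L$ and $L\|x-x'\|$.

(ii) There is a vector $d$ with $\|d\|=1$ such that $f_i(\lambda_s+hd)\ge f_i(\lambda_s)+h/L$ for all $i\ge1$ and $h\in[0,1]$.

(iii) Every ball of radius $h\ge L(\log T_0/T_0)^{1/r}$ centered within distance one of $\lambda_s$ contains at most $LT_0h^r$ pre-treatment factors. If also $h\le1$, it contains at least $T_0h^r/L$.

Part (i) implies Assumption 3.2. In the IFEM, it holds when $\mu_0$ is interior to the cone generated by the donors' loadings, which permits $N=r$. Part (ii) asks for a direction that raises all donors. Part (iii) is a local overlap condition and does not involve the time order of the factors.

**Theorem 4.2.**

(a) *There is a constant $C=C(L,r)$ with the following property. For $\eta\in(0,1)$, let*
$$\Delta=C\left\{\sigma\sqrt{\log\frac{2N}{\alpha\eta}}+\left(\frac{N\log T_0}{\alpha T_0}\right)^{1/r}\right\}.$$
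*If Condition 4.1 holds and $\Delta\le1$, then $\Pr\{\widehat U(W_s)\le f_0(\lambda_s)+\Delta\}\ge1-\eta$. This remains true if only singletons $J$ are used in (5).*

(b) *Let $N\ge r$, $\alpha\le1/16$ and $T_0=k^r$ with $k$ even. Suppose an upper limit $U$ has conditional coverage $1-\alpha$ in every model $Y_t^{(0)}=g(x_t)+e_{0t}$, $W_{it}=x_{it}+e_{it}$ with nondecreasing $g$ and independent $\mathcal N(0,\sigma^2)$ errors. Then in one such model, which satisfies Condition 4.1 with $L=L(r)$,*
$$\Pr\left[U(W_s)\ge f_0(\lambda_s)+c\left\{\sigma\sqrt{\log\frac{2N}{\alpha}}+T_0^{-1/r}\right\}\right]\ge\frac12,$$
*where $c=c(r)>0$.*

For fixed $\eta$, the noise term has the optimal order in $\sigma$, $N$ and $\alpha$. For fixed $N$ and $\alpha$, the other term is optimal up to the factor $(\log T_0)^{1/r}$. Its exponent depends on the number of factors and not on the number of donors. The procedure uses no knowledge of $r$, $\sigma$ or $L$.

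## 5 Concluding Remarks

Monotonicity makes one type of proxy sufficient for inference in a synthetic control study. The intervals are valid in finite samples for every factor path, even when the weights are not identified, and the functional (3) determines which counterfactual values can be excluded.

The results have limits. We obtain prediction intervals, not a point estimate of the average effect. The test (4) needs at least $2(N+1)/\alpha-1$ reversals to reject, so it is suited to long series with few or aggregated donors. We have not studied its performance by simulation. The upper limit is infinite if no pre-treatment period has all donors above their current values. By Theorem 3.3(a), this is unavoidable under our assumptions when such periods have probability zero. Finally, the exact optimality in Section 3 concerns one-sided limits under Assumptions 3.1 and 3.2. For the narrower models of Section 4, we establish optimality only up to the stated constants and logarithms.

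## Appendix A: Proof of Theorems

### A.1 Two Lemmas

In Sections A.1 and A.3, all probabilities are conditional on $\lambda$, and Assumptions 3.1 and 3.2 hold. Let $F_i$ be the distribution function of $Z_{is}$, and put $V(z)=\min_iF_i(z_i)$.

**Lemma A.1.** *For every $t\le T_0$, every $z$ and every lower set $D$,*
$$\Pr(Z_t\in D,\ Z_t\not\gg z)\ge V(z)\Pr(Z_t\in D).$$

*Proof.* Choose $i$ with $Z_{it}\preceq Z_{is}$. The sets $D$ and $\{x:x_i\le z_i\}$ are both lower sets, so association gives
$$\Pr(Z_t\in D,\ Z_{it}\le z_i)\ge\Pr(Z_t\in D)\Pr(Z_{it}\le z_i)\ge\Pr(Z_t\in D)F_i(z_i).$$
The claim follows because $Z_{it}\le z_i$ implies $Z_t\not\gg z$. ∎

The next lemma compares the counts with coin tosses, at all thresholds simultaneously.

**Lemma A.2.** *Fix $z$ and a score $\rho$, and form the counts $n(u)$ and $M(u)$ over $m$ given pre-treatment periods. Let $\psi$ be nondecreasing in its first argument and nonincreasing in its second. Let $B_0=0,B_1,B_2,\dots$ be the partial sums of i.i.d. Bernoulli variables with mean $v=V(z)$. Then*
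$$\min_{0\le k\le m}\psi(B_k,k-B_k)\ \preceq\ \min_u\psi\{M(u),n(u)-M(u)\}.$$

*Proof.* Define
$$A_t(u)=\Pr\{\rho(Z_t)\le u,\ Z_t\not\gg z\},\qquad R_t(u)=\Pr\{\rho(Z_t)\le u,\ Z_t\gg z\},$$
and $G_t=A_t+R_t$. Lemma A.1 gives $A_t\ge vG_t$, and hence $R_t\le(1-v)G_t$.

Let the variables $\xi_t$ be independent and uniform on $(0,1)$. Since $A_t(\infty)+R_t(\infty)=1$, the quantile transform lets us realize the two counting processes jointly as
$$M(u)=\sum_t 1\{\xi_t\le A_t(u)\},\qquad n(u)-M(u)=\sum_t1\{1-\xi_t\le R_t(u)\}.$$
Define $M'$ and $n'-M'$ by the same formulas, with $vG_t$ and $(1-v)G_t$ in place of $A_t$ and $R_t$. Then $M'\le M$ and $n'-M'\ge n-M$ at every $u$. Therefore $\psi(M',n'-M')\le\psi(M,n-M)$ at every $u$.

The primed processes describe an experiment in which the scores have distribution functions $G_t$, and each period is labeled a non-reversal with probability $v$, independently of everything else. Sort the periods by score, breaking ties by time. The labels remain i.i.d. For each $u$, the pair $(M',n'-M')$ equals $(B_k,k-B_k)$ with $k=n'(u)$. ∎

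### A.2 Proof of Theorem 3.1

(a) Almost surely, $V(z)\ge\Pr(Z_s\le z\mid\lambda)\ge v$. Take expectations in Lemma A.1 and average over $t$. This gives $P(Z\in D,\ Z\not\gg z)\ge vP(D)$ for every lower set $D$.

(b) We use Strassen's theorem in the following form (Strassen, 1965; Kamae et al., 1977, Theorem 1). Let $\nu$ and $\nu'$ be finite measures of equal mass on a Polish space with a closed partial order. If $\nu(D)\ge\nu'(D)$ for all lower sets $D$, then some measure on $\{(x,x'):x\le x'\}$ has marginals $\nu$ and $\nu'$.

Let $v=\Lambda_P(z)$ and $R=\{x:x\gg z\}$. Suppose first that $0<v<1$. Let $\nu$ be the restriction of $P$ to $R^c$, and let $\nu'$ be $v/(1-v)$ times its restriction to $R$. By (3), $\nu(D)\ge\nu'(D)$ for every lower set, including $\mathbb R^{N+1}$.

Adjoin an isolated greatest element to the space, and give it enough $\nu'$-mass to make the totals equal. Apply Strassen's theorem and discard the pairs that use the new element. We obtain a measure $\pi$ on pairs $x\le x'$ whose second marginal is $\nu'$ and whose first marginal satisfies $\pi_1\le\nu$.

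Let $\Pi$ be the sum of $\pi/v$ and the image of $\nu-\pi_1$ under $x\mapsto(x,x)$. Then
$$\int\{v\delta_x+(1-v)\delta_{x'}\}\,d\Pi=\pi_1+\frac{1-v}{v}\nu'+(\nu-\pi_1)=P. \tag{6}$$
In particular, $\Pi$ is a probability measure. Under it, $x\le x'$ and $x\notin R$ almost surely. If $v\in\{0,1\}$, take $\Pi$ to be the image of $P$ on the diagonal, so that (6) again holds. When $v=1$ we have $P(R)=0$, so $x\notin R$ in this case too.

Draw $\lambda_t=(x_t,x_t')$ independently from $\Pi$ for $t\le T_0$. Put $b=1+\max_t\|x_t'-z\|$, and let $(x_t,x_t')=(z,z+b\mathbf 1)$ after treatment. Given $\lambda$, and independently across periods, let $Z_t$ equal $x_t$ with probability $v$ and $x_t'$ otherwise.

Each $Z_t$ is a nondecreasing function of one Bernoulli variable, so it is associated. If $v>0$, some coordinate satisfies $x_{it}\le z_i$. Since also $x_{it}'\le z_i+b$, we have $Z_{it}\preceq Z_{is}$. If $v=0$, this holds for every coordinate. Both assumptions are therefore satisfied. By (6), the pre-treatment vectors are i.i.d. with law $P$. Given them and $\lambda$, the event $Z_s=z$ has probability $v$. ∎

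### A.3 Proof of Theorem 3.2

We use the fact that $\Pr\{F_i(Z_{is})\le a\}\le a$ for all $a\in[0,1]$.

(a) Put $a=\alpha/\{2(N+1)\}$. For Bernoulli sums with success probability $v$, define
$$q(v)=\Pr\{1+B_k\le a(1+k)\text{ for some }k\le T_0\}.$$
The function $q$ is nonincreasing. Condition on $Z_s$, which fixes the score and does not change the pre-treatment laws. Lemma A.2 with $\psi(j,l)=(1+j)/(1+j+l)$ bounds the conditional rejection probability by $q\{V(Z_s)\}$. Moreover,
$$E\,q\{V(Z_s)\}\le\sum_{i=0}^NE\,q\{F_i(Z_{is})\}\le(N+1)\int_0^1q(v)\,dv.$$

It remains to show that the integral is at most $2a$. We use a beta–binomial calculation that also underlies the binomial mixture test of Fischer and Ramdas (2024). Draw the success probability $\Theta$ uniformly from $(0,1)$. Let $\tau$ be the first $k$ with $1+B_k\le a(1+k)$, so that the integral equals $\Pr(\tau\le T_0)$.

Given the first $k$ tosses, $\Theta$ has the $\mathrm{Beta}(B_k+1,k-B_k+1)$ law. Hence the conditional probability of $\Theta\le a$ equals the probability that a $\mathrm{Binomial}(k+1,a)$ variable is at least $B_k+1$. On $\{\tau=k\}$ we have $B_k+1\le\lfloor(k+1)a\rfloor$. A binomial variable is at least the integer part of its mean with probability at least $1/2$ (Kaas and Buhrman, 1980). Summing over $k$ gives
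$$a=\Pr(\Theta\le a)\ge\tfrac12\Pr(\tau\le T_0).$$

(b) Fix $J$, and condition on $Z_s=z$ and on $(Z_j)_{j\in J}$. Put $c=\sqrt{2\ell_J}$ and
$$\psi(j,l)=\min\{1,(\sqrt j+c)^2/(j+l)\}.$$
This function is nonincreasing in $l$. It is below one exactly when $l>2c\sqrt j+c^2$. In that range its derivative in $j$ has the sign of $l-c\sqrt j$, which is positive. So $\psi$ is nondecreasing in $j$, and Lemma A.2 applies.

Let $v=V(z)$. If $\psi(B_k,k-B_k)<v$, then $k\ge1$ and $\sqrt{B_k}<\sqrt{kv}-c$, which implies $B_k<kv-c\sqrt{kv}$. By the Chernoff bound, this has probability at most $e^{-c^2/2}=T_0^{-|J|-3}$. Summing over $k\le T_0$ and over $J$ gives
$$\Pr\{\widehat\Lambda(Z_s)<V(Z_s)\}\le\sum_{j\ge1}\binom{T_0}{j}T_0^{-j-2}\le\frac{e-1}{T_0^2}<\frac2{T_0^2}. \tag{7}$$

The events $\{F_i(Z_{is})>a\}$ are increasing in $Z_s$. By association, $\Pr\{V(Z_s)>a\}\ge(1-a)^{N+1}$. Therefore $p^*=1-\{1-V(Z_s)\}^{N+1}$ is a valid p-value. Outside the event in (7), $\widehat p\ge p^*+2/T_0^2$. This proves the claim for $\alpha\ge2/T_0^2$, and for smaller $\alpha$ the test never rejects. Since $p^*$ is a function of $Z_s$ alone, Remark 3.1 follows as well. ∎

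### A.4 Proof of Theorem 3.3

(a) In the model of Theorem 3.1(b), the set fails to cover whenever $Z_s=z$ and $y\notin\mathcal C(w)$. This event has probability $\Lambda_P(z)\Pr\{y\notin\mathcal C(w)\}$, which must be at most $\alpha$.

(b) It suffices to prove that $\limsup\widehat\Lambda(z)\le\Lambda_P(z)$ almost surely. Fix a lower set $D$ and $0<\epsilon<P(D)$. Choose a compact set $Q\subseteq D\cap\operatorname{supp}P$ with $P(Q)\ge P(D)-\epsilon$, and define
$$Q_u=\{x:x\le x'+u\mathbf 1\text{ for some }x'\in Q\}.$$
By compactness, these closed sets decrease to $Q_0\subseteq D$ as $u\downarrow0$. Choose $u>0$ with $P(Q_{3u}\setminus D)\le\epsilon$.

Cover $Q$ by finitely many open balls of radius $u$ centered in $Q$. Each has positive probability, so by ergodicity each eventually contains an observation. Let $J$ consist of the first period to visit each ball. Then
$$Q\subseteq\{x:\rho_J(x)\le2u\}\subseteq Q_{3u}.$$
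The size of $J$ stays bounded, so $\ell_J/T_0\to0$. Applying the ergodic theorem to the fixed sets $Q$ and $Q_{3u}\cap\{x\not\gg z\}$ gives
$$\limsup\widehat\Lambda(z)\le\frac{P(Z\in D,\ Z\not\gg z)+\epsilon}{P(D)-\epsilon}.$$
Let $\epsilon\downarrow0$ along a sequence, and let $D$ run through a sequence approaching the infimum in (3).

(c) Suppose $c>a_\alpha$, and choose $a$ with $a_\alpha<a<\min(c,1)$. Let the pre-treatment factors be i.i.d. and uniform on $\{0,\dots,N\}$. Given $\lambda_t=i$, set $Z_{jt}=1$ for $j\ne i$, and let $Z_{it}$ equal $-4$ with probability $a$ and $-1$ otherwise. Let $P$ be the resulting law. Let the coordinates of $Z_s$ be independent, each equal to $-3$ with probability $a$ and to $0$ otherwise. Assumptions 3.1 and 3.2 hold.

Consider $z\in\{-3,0\}^{N+1}$ with $z_i=-3$ for some $i$. The lower set $\{x:x_i\le-1\}$ selects exactly the periods with $\lambda_t=i$. Such a period is a non-reversal exactly when $Z_{it}=-4$. Hence $\Lambda_P(z)\le a<c$.

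Each of these finitely many points is therefore excluded with probability tending to one. Since $Z_s$ is independent of the pre-treatment data, the lower limit of the noncoverage probability is at least
$$\Pr(Z_s\ne0)=1-(1-a)^{N+1}>\alpha.$$
This contradicts validity. ∎

### A.5 Proof of Theorem 4.1

The functional $\Lambda_P$ is unchanged when the coordinates of both $Z$ and $z$ are shifted and positively rescaled. To compute it, we may assume that $E(Z_t)=0$ and $K_{ii}=1$. Then $0<K_{ij}\le1$, and
$$-(Kz)_i=\{y-h_i(w)\}/\sigma_i.$$
Take $y=H_\kappa(w)$. Then $-(Kz)_i\ge\kappa$ for every $i$, with equality for at least one.

(a) Put $u=\kappa/(2N+1)$, $\zeta=z+u\mathbf 1$ and $D=\{x:x\le\zeta\}$. Given $Z\in D$, the vector $X=\zeta-Z$ has density proportional to $\exp(x^\top K\zeta-x^\top Kx/2)$ on $\{x\ge0\}$. Given the other coordinates as well, $X_i$ has density proportional to $\exp(-bx-x^2/2)$ on $[0,\infty)$, where
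$$b=-(K\zeta)_i+\sum_{j\ne i}K_{ij}X_j\ge\kappa-(N+1)u=Nu.$$
Shifting the variable of integration by $u$ shows that the conditional probability of $X_i\ge u$ is at most
$$\exp(-bu-u^2/2)\le\exp\{-\kappa^2/(4N+2)\}.$$
A non-reversal has $X_i\ge u$ for some $i$. Therefore
$$\Lambda_P(z)\le(N+1)\exp\{-\kappa^2/(4N+2)\}<a_\alpha.$$
Theorem 3.3(b) and the monotonicity of $\widehat p$ in $y$ give the claim.

(b) Choose $i$ with $(Kz)_i=-\kappa$. Give coordinate $i$ the error $(KZ_t)_i$, and give the other coordinates no error. This error is standard normal and independent of the other coordinates. Subtracting it leaves a signal vector in the hyperplane $\{x:(Kx)_i=0\}$. On this hyperplane, the treated signal is an affine function of the donors' signals with positive weights. We thus have a Gaussian model (1) with the given pre-treatment law.

In period $s$, choose the signal on this hyperplane that agrees with $z$ outside coordinate $i$. Its $i$th coordinate is $z_i+\kappa$. The event $Z_s\le z$ then has probability $\Phi(-\kappa)$ and is independent of the pre-treatment data. If it occurs and $U(w)<y$, then
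$$U(W_s)\le U(w)<y\le Y_s^{(0)}.$$
Hence $\Phi(-\kappa)\Pr\{U(w)<y\}\le\alpha$. ∎

### A.6 Proof of Theorem 4.2

(a) All constants depend only on $L$ and $r$. Let $\epsilon$ be $C_1$ times the expression in braces in the theorem, where $C_1\ge\max(2,L^2)$ will be chosen large. Put $A=7L^2+3$ and $C=(L^2+1)AC_1$. Define
$$\lambda^\circ=\lambda_s+LA\epsilon\,d,\qquad y=f_0(\lambda^\circ)+A\epsilon,\qquad z=(-y,W_s).$$
Then $LA\epsilon\le\Delta\le1$, and Condition 4.1(i) gives $y\le f_0(\lambda_s)+\Delta$. We show that $\widehat p(y,W_s)\le\alpha$ with probability at least $1-\eta$.

*A good event.* Let $q=2(N+1)\exp\{-\epsilon^2/(2\sigma^2)\}$, which bounds $\Pr(\|e_t\|>\epsilon)$. For any prescribed $c_0>0$, a large $C_1$ ensures that $q\le c_0\alpha\eta/N$. Let $\mathcal G=\{t\le T_0:\|\lambda_t-\lambda^\circ\|\le\epsilon/L\}$. By Condition 4.1(iii), its size $m$ satisfies
$$m\ge\frac{T_0\epsilon^r}{L^{r+1}}\ge\frac{C_1^rN\log T_0}{\alpha L^{r+1}}. \tag{8}$$

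Let $\overline M$ count the periods $t\le T_0$ with $\|e_t\|>\epsilon$ and $\|\lambda_t-\lambda^\circ\|\le7L\|e_t\|$. The errors are identically distributed and $\epsilon\ge\sigma$. Condition 4.1(iii) therefore gives
$$E\overline M\le LT_0(7L)^rE\big[\|e_1\|^r1\{\|e_1\|>\epsilon\}\big]\le LT_0(7L)^rq\sum_{j\ge0}(2^{j+1}\epsilon)^re^{-(4^j-1)/2}\le C_2mq,$$
where $C_2$ does not depend on $C_1$.

Take $c_0\le1/6$. By Markov's inequality, the following three statements hold together with probability at least $1-q-2q-\eta/2\ge1-\eta$:

- $\|e_s\|\le\epsilon$;
- at least $m/2$ periods in $\mathcal G$ have $\|e_t\|\le\epsilon$ (call these periods good);
- $\overline M\le2C_2mq/\eta$.

*The counts on this event.* By Condition 4.1(ii) and the choice of $y$,
$$f(\lambda^\circ)\ge z+(A-1)\epsilon\mathbf 1. \tag{9}$$
Every good period satisfies $\|Z_t-f(\lambda^\circ)\|\le2\epsilon$. Let $J$ consist of one good period, and let $D=\{x:\rho_J(x)\le4\epsilon\}$. Then $D$ contains the observations of all good periods, so $n_J(4\epsilon)\ge m/2-1\ge m/4$ for large $C_1$. Also, $D\subseteq\{x:x\le f(\lambda^\circ)+6\epsilon\mathbf 1\}$.

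If $Z_t\in D$, Condition 4.1(i) yields
$$\|\lambda_t-\lambda^\circ\|\le L(6\epsilon+\|e_t\|).$$
If in addition $\|e_t\|\le\epsilon$, then $\|Z_t-f(\lambda^\circ)\|\le(7L^2+1)\epsilon<(A-1)\epsilon$. By (9), period $t$ is then a reversal. Thus every non-reversal in $D$ has $\|e_t\|>\epsilon$ and is counted by $\overline M$.

Since $\ell_J=4\log T_0$,
$$\widehat\Lambda(z)\le\frac{2\overline M+16\log T_0}{m/4}\le\frac{16C_2q}{\eta}+\frac{64\log T_0}{m}.$$
By (8), this is at most $\alpha/\{2(N+1)\}$ once $c_0$ is small and $C_1$ is large. Because $T_0\ge m$, we then also have $2/T_0^2\le\alpha/2$. Hence
$$\widehat p(y,W_s)\le(N+1)\widehat\Lambda(z)+2/T_0^2\le\alpha.$$

(b) *The base model.* For $x\in\mathbb R^r$, let $f_0(x)=x_1+\dots+x_r$ and $f_i(x)=x_{\min(i,r)}$ for $i\ge1$. Let $\lambda_s=0$. Let the pre-treatment factors be the $k^r$ points of $[-2,2]^r$ whose coordinates are odd multiples of $2/k$.

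For every $x$, the maximum of $x_1,\dots,x_r$ and $-\sum_jx_j$ lies between $\|x\|/r$ and $r\|x\|$. This gives Condition 4.1(i). Part (ii) holds with $d=\mathbf 1$. For $h\ge4/k$, a ball of radius $h$ contains at most $(hk)^r$ grid points, and at least $(hk/4)^r$ if it lies in $[-2,2]^r$. So Condition 4.1 holds with $L=\max(6,4^r)$.

In terms of the donors' signals $x\in\mathbb R^N$, the base model has $g(x)=x_1+\dots+x_r$. We compare it with two alternatives that have the same pre-treatment distribution.

*First alternative.* Replace $g(x)$ by $\max\{g(x),2r/k\}$ on $\{x\ge0\}$. The new function is nondecreasing and agrees with $g$ at every pre-treatment signal. The law of $W_s$ is unchanged, but $Y_s^{(0)}$ now has mean $b_1=2r/k$.

*Second alternative.* Use $g(x)=x_1+\dots+x_{r-1}+\max_{i\ge r}x_i$. Put $N'=N-r+1$ and $b_2=\sigma\sqrt{\log(1+N'/4)}$. In period $s$, raise by $b_2$ the signal of one donor chosen uniformly from $r,\dots,N$. Then $Y_s^{(0)}=b_2+e_{0s}$. The chi-squared divergence of the new law of $W_s$ from its base law is
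$$\{\exp(b_2^2/\sigma^2)-1\}/N'=1/4.$$
The total variation distance is therefore at most $1/4$.

*Conclusion.* Let $\kappa=\Phi^{-1}(1-4\alpha)$. Under alternative $j$, the limit $U(W_s)$ is independent of $e_{0s}$. Coverage thus requires
$$4\alpha\Pr\{U(W_s)<b_j+\sigma\kappa\}\le\alpha.$$
Use the alternative with the larger $b_j$ and pass to the base model, which changes probabilities by at most $1/4$. We obtain
$$\Pr\{U(W_s)\ge\max(b_1,b_2)+\sigma\kappa\}\ge1/2.$$
Finally, $f_0(\lambda_s)=0$ and $b_1\ge T_0^{-1/r}$. Since $N'\ge N/r$, we have $b_2\ge c'\sigma\sqrt{\log 2N}$ for some $c'=c'(r)>0$. Since $\alpha\le1/16$, we have $\kappa\ge c''\sqrt{\log(1/\alpha)}$ for an absolute constant $c''>0$. These bounds give the claim. ∎
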